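\documentclass[aps,prx,onecolumn,notitlepage,amsmath,amssymb]{revtex4-2}
\newcommand{\ii}{{\rm i}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\aver}[1]{\langle #1\rangle}
\newcommand{\hs}[1]{\|#1\|_{\rm HS}}
\newcommand{\cA}{\mathcal{A}}\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bK}{\bar{\mathcal{K}}}

\begin{document}

\title{Exact strong-drive Mollow triplet of atomic arrays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A strongly driven subwavelength array is an open many-body system, and for large sizes its fluorescence spectrum has been known only from uncontrolled approximations.
Here we derive this spectrum from the full free-space master equation, collective decay included.
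We prove that the three Mollow lines are infinite-temperature correlation functions of a dissipative XXZ model, up to an error inversely proportional to the Rabi frequency.
For chains with axial dipoles the error bound is independent of the atom number, despite the subradiant modes.
Exact sum rules then establish the predicted dipolar width law, with its prefactor, and revise three other predictions.
Flat sidebands are an effect of low coordination.
In the far field of a deeply subwavelength array the sidebands are $\sqrt5$ times narrower than the local ones and more peaked than a Gaussian, while the central line does not broaden at leading order.
Planar arrays have no size-independent strong-drive lineshape, as their width grows like $\sqrt{\ln N}$.
\end{abstract}

\maketitle

Atoms closer than an optical wavelength exchange photons and decay collectively \cite{lehmberg}.
Ordered arrays give control over these effects. They host long-lived subradiant modes \cite{asenjo} and have been used to build atomically thin mirrors \cite{rui}.
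Their response to weak light is a linear problem. At saturation it is a many-body problem far from equilibrium.

The basic probe of saturation is the Mollow triplet, the three-peaked spectrum of a resonantly driven atom \cite{mollow}.
Its modification by dipolar interactions has been studied for dilute clouds \cite{ott}, small arrays \cite{jones} and the Dicke limit \cite{bardetski}, and through collective dressed states \cite{lucas}.
For large arrays the reference prediction is that of Scarlatella and Cooper \cite{sc}, who combined Dynamical Mean Field Theory (DMFT) with a non-crossing approximation.
They found flat sidebands with a width set by $\|V\|_2=(\sum_jV_{ij}^2)^{1/2}$, where $V_{ij}$ is the dipolar coupling.
Within DMFT the shape was the same for chains and planar lattices, and for local and far-field detection.
They checked it by diagonalizing a ten-atom chain, dropping the dissipator and using the infinite-temperature state suggested by their numerics. This check also revealed a narrowing near zero momentum.

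Rigorous results are scarce.
Shi \textit{et al.} \cite{shi} proved a size-independent lower bound on the decay rates of oscillating correlations (see also \cite{coherence}).
It applies when the Rabi frequency exceeds $N$ times the decay rate, and leaves the non-oscillating sector unconstrained.
General error bounds for the secular approximation \cite{burgarth} concern the global evolution and deteriorate with $N$.

Here we obtain the strong-drive triplet with an error bound, keeping all interactions and all collective decay terms.
For the chain studied in \cite{sc} the bound is uniform in $N$, so the thermodynamic limit can be taken at finite drive.
We then compute the widths and kurtoses of the lines exactly, which shows which parts of the DMFT picture hold and which do not.

The main obstacle is subradiance.
Most collective modes of a subwavelength array are nearly dark, so it is not evident that a drive of fixed strength can randomize an arbitrarily large array.
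We show that it can, because rotations generated by the bright modes do not commute and together reach single atoms.
This is an analogue of H\"ormander's mechanism \cite{hormander}, and it yields a size-independent gap of a kind known for local noise \cite{barthel}.
We combine it with an entropy balance in the spirit of \cite{holley,benatti} and with locality estimates of Lieb--Robinson type \cite{lr}.
All proofs are in the Supplemental Material.

\textit{Model --}
We consider $N$ two-level atoms in a plane, possibly on a line, at mutual distances of at least $a$. They share a real dipole orientation.
A resonant plane wave with Rabi frequency $\Omega$ and wavevector $\mathbf k_d$ drives them with phases $\phi_i=\mathbf k_d\cdot\mathbf r_i$, and $\phi_{ij}=\phi_i-\phi_j$.
With $\hbar=1$, the master equation of \cite{lehmberg,sc} evolves observables by $\dot O=\cL O$, where
\begin{align}
\cL O&=\frac{\ii\Omega}{2}\sum_i\big[e^{\ii\phi_i}\sigma_i^++e^{-\ii\phi_i}\sigma_i^-,O\big]+\cK O,\nonumber\\
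\cK O&=\ii\sum_{ij}\Big(G_{ij}[\sigma_i^+,O]\sigma_j^-+G_{ij}^*\,\sigma_j^+[\sigma_i^-,O]\Big).\label{eq:L}
\end{align}
The couplings are $G_{ii}=-\ii\Gamma/2$ and
\begin{equation}
G_{ij}=V_{ij}-\frac{\ii}{2}\Gamma_{ij}=-\frac{3\Gamma}{4}e^{\ii x}\Big[\frac{\alpha}{x}+\beta\Big(\frac{\ii}{x^2}-\frac1{x^3}\Big)\Big],\qquad x=k_0r_{ij}.\label{eq:G}
\end{equation}
Here $k_0$ is the resonant wavenumber, $\alpha=1-\cos^2\theta$, $\beta=1-3\cos^2\theta$, and $\theta$ is the angle between the dipoles and $\mathbf r_{ij}$.

The spectrum is the Fourier transform of the steady-state correlation function
\begin{equation}
g(t)=\frac1N\sum_{ij}D_{ij}\,e^{\ii\phi_{ij}}\aver{\sigma_i^+(t)\sigma_j^-}.
\end{equation}
The detector is described by a positive semidefinite matrix $D$ with $D_{ii}=1$.
The site-averaged local spectrum has $D_{ij}=\delta_{ij}$.
Far-field emission along $\mathbf n$ has $D_{ij}=e^{\ii\mathbf q\cdot\mathbf r_{ij}}$ with $\mathbf q=k_0\mathbf n-\mathbf k_d$, and a finite aperture averages this over $\mathbf q$.

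We write $b=\min(1,k_0a)$, and denote by $G_1$, $\Gamma_1$ and $D_1$ the largest row sums of $|G_{ij}|$, $|\Gamma_{ij}|$ and $|D_{ij}|$.
The quantity $D_1$ is bounded in $N$ for local detection, and for any aperture with a smooth weight in the momentum along the array.
Throughout, $C$ and $c$ are positive absolute constants that may change from line to line, and $\tau=2^{-N}\tr$.

\textit{Strong-drive limit for atomic arrays --}
We introduce dressed Pauli matrices by $e^{\ii\phi_i}\sigma_i^+=(Z_i+\ii X_i)/2$ and $Y_i=\sigma_i^z$, so that the drive is $\frac\Omega2\sum_iZ_i$.
Averaging $\cK$ over the Rabi rotation gives $\bK=\cA+\cS$, with
\begin{align}
\cA O&=\frac{\ii}{8}\sum_{i\ne j}\Big(V_{ij}\cos\phi_{ij}-\tfrac12\Gamma_{ij}\sin\phi_{ij}\Big)\sum_Pw_P\,\{P_j,[P_i,O]\},\nonumber\\
\cS O&=-\frac1{16}\sum_{ij}\Gamma_{ij}\cos\phi_{ij}\sum_Pw_P\,[P_i,[P_j,O]].\label{eq:Kbar}
\end{align}
Here $P\in\{X,Y,Z\}$, $w_X=w_Y=1$ and $w_Z=2$.
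The part of $\cA$ proportional to $V$ is $\ii[H,\cdot\,]$, with
\begin{equation}
H=\frac14\sum_{i<j}U_{ij}\,(X_iX_j+Y_iY_j+2Z_iZ_j),\qquad U_{ij}=V_{ij}\cos\phi_{ij}.\label{eq:H}
\end{equation}
That driving produces an anisotropic Heisenberg interaction is known \cite{redfield,ehret}.
What has to be shown is that the steady-state spectrum of a large open array is given by the infinite-temperature functions
\begin{equation}
C^P(t)=\frac1N\sum_{ij}D_{ij}\,\tau\big[(e^{t\bK}P_i)P_j\big].
\end{equation}

\textbf{Theorem 1.} \textit{For every $N$, every $\Omega>0$, every steady state and all $t\ge0$,}
\begin{equation}
\Big|g(t)-\tfrac14C^Z(t)-\tfrac14\cos(\Omega t)\,C^X(t)\Big|\le C\,\frac{D_1}{b^{6}}\,\frac{G_1}{\Omega}\,e^{cG_1t}.\label{eq:main}
\end{equation}
\textit{Moreover, all eigenvalues of $\bK$ on traceless operators have real part at most $-c\,\Gamma b^6$, and $|C^P(t)|\le e^{-c\Gamma b^6t}$.}

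Thus $C^Z$ gives the central line and $C^X$ both sidebands, with weights $1:2:1$.
If the spectrum is recorded through a Gaussian filter of width $\eta$, its error at every frequency is at most $CD_1b^{-6}(G_1/\Omega\eta)\,e^{c^2G_1^2/2\eta^2}$.
The second statement includes the non-oscillating sector left open in \cite{shi}: in free space, no relaxation rate of $\bK$ vanishes as $N$ grows.

For a chain with dipoles along its axis, $\alpha=0$ and $G_1\le C\Gamma b^{-3}$, so \eqref{eq:main} is uniform in $N$.
For other chains $G_1\le C\Gamma(b^{-3}+b^{-1}\ln N)$, and in the plane $G_1\le C\Gamma(b^{-3}+b^{-1}\sqrt N)$.
We show below that a dependence on $N$ is physical in the planar case.

\textit{Widths and flatness of the triplet --}
Let $C_H^P$ denote $C^P$ with $\bK$ replaced by $\ii[H,\cdot\,]$. The dissipative terms change it by at most
\begin{equation}
|C^P(t)-C_H^P(t)|\le C\,\Gamma_1t\,e^{cG_1t}.\label{eq:drop}
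\end{equation}
On the dipolar time scale $b^3/\Gamma$ this is $O(b^2)$ for the axial chain, uniformly in $N$. It is also small for planar arrays with $N\ll b^{-4}$.
The strongly coupled triplet is then made of the lines of $H$.
We characterize these by their moments $M_n^P$ about the line centers, following Van Vleck \cite{vanvleck}. The moments exclude the Lorentzian wings, whose weight vanishes in this limit.

For any geometry, drive direction and detector,
\begin{equation}
M_2^Z=\frac1{2N}\sum_{ij}U_{ij}^2\,(1-{\rm Re}\,D_{ij}),\qquad
M_2^X=\frac1{4N}\sum_{ij}U_{ij}^2\,(5-4\,{\rm Re}\,D_{ij}).\label{eq:M2}
\end{equation}
With $\|U\|_2^2=N^{-1}\sum_{ij}U_{ij}^2$, the local root-mean-square widths are $\frac{\sqrt5}{2}\|U\|_2$ for the sidebands and $\frac1{\sqrt2}\|U\|_2$ for the central line.
This proves the width law of \cite{sc}, fixes its prefactor, and shows that the drive direction enters through $\cos\phi_{ij}$.

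We measure flatness by the sideband kurtosis $\kappa=M_4^X/(M_2^X)^2$, which is $9/5$ for a rectangle and $3$ for a Gaussian.
On an infinite Bravais lattice it depends on two lattice sums,
\begin{equation}
\mu=\frac{\sum_jU_{0j}^4}{\|U\|_2^4},\qquad
\nu=\frac{\sum_{j,l}U_{0j}^2\,(U_{0l}-U_{jl})^2}{2\|U\|_2^4},
\end{equation}
where $0,j,l$ are distinct. For $D_{ij}=\delta_{ij}$ and for $D_{ij}=1$ respectively, we find
\begin{equation}
\kappa_{\rm loc}=\frac{69-28\mu+8\nu}{25},\qquad \kappa_{\rm far}=3-2\mu+10\nu.\label{eq:kappa}
\end{equation}

\begin{table}[h]
\caption{Sideband kurtosis from Eq.~\eqref{eq:kappa}. The first two rows use $1/r^3$ couplings, that is $k_0a\to0$ followed by $N\to\infty$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcc}
Geometry & $\kappa_{\rm loc}$ & $\kappa_{\rm far}$\\\hline
Chain & $2.34$ & $5.86$\\
Square lattice, perpendicular dipoles & $>2.64$ & $>5.5$\\
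Hypercubic lattice, $z$ equal nearest-neighbor couplings & $(77-36/z)/25$ & $13-12/z$
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab} shows that the local sidebands of a chain are indeed flatter than a Gaussian.
However, no rescaling of the width maps them onto those of the square lattice.
For $z\to\infty$, the limit that DMFT is meant to describe, $\kappa_{\rm loc}\to77/25>3$ and the flatness is lost.

Disorder enters just as explicitly.
If sites are filled independently with probability $\varphi$, then $\kappa_{\rm loc}$ increases by $\frac{41}{25}\mu(1/\varphi-1)$, as in diluted magnets \cite{kittel}.
This quantifies the sensitivity to order noted in \cite{sc}.

\textit{Far-field emission --}
The far field probes only $|\mathbf q|\le2k_0$, while strong coupling requires $k_0a\ll1$.
As $k_0a\to0$ we therefore have $D_{ij}\to1$ for \emph{every} choice of drive and emission directions.
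The narrowing near zero momentum seen in \cite{sc} then covers the whole visible range.

In this limit Eq.~\eqref{eq:M2} gives a sideband width $\frac12\|U\|_2$, smaller than the local one by $\sqrt5$.
The kurtosis is $\kappa_{\rm far}$, well above the Gaussian value in all cases of Table~\ref{tab}.
The reason is exchange narrowing \cite{vanvleck}. The isotropic part of \eqref{eq:H} commutes with the total spin, so it contributes to $M_4^X$ but not to $M_2^X$.

For the central line there is a bound that keeps the dissipation. At normal incidence,
\begin{equation}
\big|C^Z(t)-e^{-\Gamma t/2}\big|\le\tfrac12M_2^Z\,t^2\qquad\text{for all }t\ge0.\label{eq:central}
\end{equation}
In the specular direction $M_2^Z=0$, and the limiting central line is exactly the single-atom Lorentzian, for any $N$ and any spacing.
For the axial chain, $M_2^Z\le C\Gamma^2b^{-4}$ in all emission directions.
The far-field broadening is thus at most of order $(k_0a)^{-2}$, against $(k_0a)^{-3}$ for the local line.

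\textit{Planar arrays --}
In two dimensions the $1/r$ tail of \eqref{eq:G} makes $\|V\|_2$ diverge with the size.
A divergent moment could reflect a negligible weight in the far wings. Here it does not.

\textbf{Theorem 2.} \textit{Take $L\times L$ cells of a fixed Bravais lattice with cell area $A_c$, normal incidence, and detectors with $D_1$ bounded in $N=L^2$. Let $\overline{\alpha^2}>0$ be the average of $\alpha^2$ over in-plane directions. As $N\to\infty$,}
\begin{equation}
M_2^X=\big(1+o(1)\big)\,\frac{45\pi\,\overline{\alpha^2}\,\Gamma^2}{128\,k_0^2A_c}\,\ln N.\label{eq:log}
\end{equation}
\textit{For every $0<y<1$, the sideband given by $C^X$, dissipation included, has a fraction at least $\frac5{17}(1-y)^2-o(1)$ of its weight farther than $\sqrt{yM_2^X}$ from its center.}

Asymptotically, at least $5/17$ of the sideband thus leaves any fixed frequency window.
The strong-drive triplet of a planar array has no $N$-independent lineshape, because each atom is dephased by the fluorescence of all the others.

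\textit{Consequences for experiments --}
Equation~\eqref{eq:M2} implies $M_2^X-2M_2^Z=\frac14\|U\|_2^2$ for every detector. In the strongly coupled regime, one spectrum therefore measures the dipolar coupling, whatever the collection optics.
The far-field narrowing is already sizeable at $k_0a=0.7$, a spacing considered in \cite{sc}.
For a chain at normal incidence, the nearest-neighbor terms of \eqref{eq:M2} give a far-field sideband width of at most $0.62$ times the local one.
The growth \eqref{eq:log} is slow. It is about $0.02\,\Gamma^2\ln N$ for in-plane dipoles at the spacing $k_0a=4.4$ of \cite{rui}.

\textit{Conclusions --}
We derived the strong-drive Mollow triplet of linear and planar arrays from the full master equation, with an error bound that is uniform in size for axial chains.
The $\|V\|_2$ width law is exact, but flat sidebands are neither universal nor what a distant detector sees at strong coupling.

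Several questions remain.
The constants in \eqref{eq:main} are not optimized, so we do not certify a given finite $\Omega$ numerically, and the growth in $t$ restricts us to finite spectral resolution.
The moments constrain the profiles without determining them.
Theorem 2 takes $\Omega\to\infty$ before $N\to\infty$. The opposite order in two dimensions, and detuned drives, are not treated here.

\appendix
\section*{Supplemental Material}

In App.~\ref{app:model} we fix the notation and derive $\bK$.
App.~\ref{app:gap} proves a size-independent gap for collective dissipation, which App.~\ref{app:ss} uses to control the steady state.
App.~\ref{app:dyn} treats the dynamics and completes the proof of Theorem 1.
The sum rules are derived in App.~\ref{app:mom} and Theorem 2 in App.~\ref{app:planar}.

\section{Notation and averaged generator}\label{app:model}

We write $\|O\|$ for the operator norm, $(O,O')=\tr O^\dagger O'$, and $\hs{O}^2=(O,O)$.
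Let $E_l$ be the normalized partial trace on site $l$, tensored with the identity there. Set $n_l=1-E_l$ and $\cN=\sum_ln_l$.
The $n_l$ are commuting orthogonal projectors, and $\cN$ counts the non-identity factors of a Pauli string.
In operator norm, $E_l$ is a contraction and $\|n_lO\|\le2\|O\|$.

The maps $\cJ_i^{s}=\frac12[\sigma_i^{s},\cdot\,]$, $s=x,y,z$, are Hermitian and have norm one.
They act as spin 1 on the range of $n_i$ and vanish on its kernel, so $(\cJ_i^y)^2+(\cJ_i^z)^2\ge n_i$.
We write $\cJ_f^s=\sum_if_i\cJ_i^s$ and
\begin{equation}
\cE=\sum_{ij}\Gamma_{ij}\big(\cJ_i^x\cJ_j^x+\cJ_i^y\cJ_j^y\big).
\end{equation}

Let $\cZ=\frac{\ii}{2}[\sum_iZ_i,\cdot\,]$, so that $\cL=\Omega\cZ+\cK$, and let $\bK$ be the average of $e^{\vartheta\cZ}\cK e^{-\vartheta\cZ}$ over $\vartheta\in[0,2\pi]$.
In terms of $\tilde\sigma_i^\pm=(Z_i\pm\ii X_i)/2$, Eq.~\eqref{eq:L} keeps its form with $\tilde G_{ij}=G_{ij}e^{-\ii\phi_{ij}}$.
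The average replaces $\tilde\sigma_i^\pm\otimes\tilde\sigma_j^\mp$ by $\frac18\sum_Pw_PP_i\otimes P_j$. Hence
\begin{equation}
\bK O=\frac18\sum_{ij,P}w_P\Big(\ii\,{\rm Re}\,\tilde G_{ij}\,\{P_j,[P_i,O]\}+{\rm Im}\,\tilde G_{ij}\,[P_j,[P_i,O]]\Big).
\end{equation}
The antisymmetric part of ${\rm Im}\,\tilde G$ cancels in the second term, which gives \eqref{eq:Kbar}.

The map $\cA$ is anti-Hermitian, and its $(i,j)$ term changes $n_j$, and so $\cN$, by $\pm1$.
The map $\cS$ is Hermitian and commutes with $\cN$. The same replacement shows that it is the rotation average of $-\cE/2$.
Also $\cS Z_i=-\frac12\Gamma Z_i$ and $\cS X_i=-\frac34\Gamma X_i$.

Finally, decompose $D_{ij}=\sum_\lambda f_i^\lambda f_j^{\lambda*}$ and set $O_\lambda=(2^NN)^{-1/2}\sum_if_i^\lambda P_i$. Then
\begin{equation}
C^P(t)=\sum_\lambda(O_\lambda,e^{t\bK}O_\lambda),\qquad\sum_\lambda\hs{O_\lambda}^2=1.\label{eq:vec}
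\end{equation}
Below we suppress $\lambda$. Sums over it are handled by the Cauchy--Schwarz inequality.

\section{Gap of the collective dissipation}\label{app:gap}

\textbf{Lemma 1.} \textit{For any planar configuration with minimal distance $a$, $\cE\ge\gamma\,\cN$ with $\gamma=c\,\Gamma b^6$.}

\textit{Proof.} We set $k_0=1$. The idea is to scramble a smooth generator by a smooth random rotation until different atoms decouple.

\textit{(i) Bright kernels.}
With $\mathbf d$ the unit dipole vector, $\Gamma_{ij}=\frac{3\Gamma}{8\pi}\int d\mathbf n\,[1-(\mathbf n\cdot\mathbf d)^2]e^{\ii\mathbf n\cdot\mathbf r_{ij}}$.
Projecting both hemispheres on the plane gives $\Gamma_{ij}=\int_{k<1}d^2k\,w(\mathbf k)e^{\ii\mathbf k\cdot\mathbf r_{ij}}$, where
\begin{equation}
w(\mathbf k)=\frac{3\Gamma}{4\pi}\,\frac{1-(\mathbf k\cdot\mathbf d_\parallel)^2-(1-k^2)d_\perp^2}{\sqrt{1-k^2}}\ge\frac{3\Gamma}{4\pi}\min(k^2,1-k^2).
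\end{equation}
So a kernel whose Fourier density is bounded by an absolute constant and supported in $0.6\le k\le0.8$ is at most $C\Gamma_{ij}/\Gamma$ as a matrix.

Fix a real Schwartz function $u$ on the plane, with Fourier support in $k\le0.05$ and $\int u^4=1$. For a center $\mathbf x$ put $u_i=u(\mathbf r_i-\mathbf x)$.
Let $\mathbf p$ be uniform on the circle $p=0.7$, and let $\chi_{ij}=\mathbb E\,e^{\ii\mathbf p\cdot\mathbf r_{ij}}=J_0(0.7r_{ij})$.
This Bessel function obeys $1-|\chi_{ij}|\ge c\min(1,r_{ij}^2)$.
Define independent random vectors
\begin{equation}
f_i=\sqrt2\,u_i^2\cos(\mathbf p\cdot\mathbf r_i+\vartheta),\qquad h_i=\Theta\,u_i\,\xi_i,
\end{equation}
with $\vartheta$ a uniform phase, $\xi$ centered Gaussian with covariance $\chi$, and $\Theta$ a parameter.
The kernels $\int d^2x\,\mathbb E f_if_j$ and $\Theta^{-2}\int d^2x\,\mathbb E h_ih_j$ are both of the type just described.
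Since the atoms are $b$-separated, $\sum_i|f_i|\le Cb^{-2}$.

\textit{(ii) Upper bound.}
Let $\mathcal U=\exp(\ii\cJ_h^x)$. For any operator $\psi$, $\hs{(\mathcal U-1)\psi}\le\hs{\cJ_h^x\psi}$, and therefore
\begin{equation}
\hs{\cJ_f^y\,\mathcal U\psi}\le\hs{\cJ_f^y\psi}+Cb^{-2}\hs{\cJ_h^x\psi}.
\end{equation}
Squaring, averaging and using (i), we get
\begin{equation}
I:=\int d^2x\;\mathbb E\,\hs{\cJ_f^y\,\mathcal U\psi}^2\le\frac{C}{\Gamma}\big(1+b^{-4}\Theta^2\big)(\psi,\cE\psi).\label{eq:up}
\end{equation}

\textit{(iii) Lower bound.}
The operator $\mathcal U^\dagger\cJ_i^y\mathcal U$ equals $\cos h_i\,\cJ_i^y\pm\sin h_i\,\cJ_i^z$.
Mixed terms vanish by the symmetry $h\to-h$, so
\begin{align}
I&=\sum_{ij}\Big[Q^+_{ij}\,(\cJ_i^y\psi,\cJ_j^y\psi)+Q^-_{ij}\,(\cJ_i^z\psi,\cJ_j^z\psi)\Big],\nonumber\\
Q^\pm_{ij}&=\frac12\int d^2x\;u_i^2u_j^2\chi_{ij}\Big[e^{-\frac12{\rm Var}(h_i-h_j)}\pm e^{-\frac12{\rm Var}(h_i+h_j)}\Big].
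\end{align}
On the diagonal, $Q_{ii}^\pm=\frac12\int u^4(1\pm e^{-2\Theta^2u^2})\ge\frac38$ once $\Theta$ exceeds an absolute constant.

For $i\ne j$, both variances are at least $2\Lambda|u_iu_j|$, where $\Lambda=\Theta^2(1-|\chi_{ij}|)$.
We use $y^2e^{-\Lambda y}\le y^{1/2}\Lambda^{-3/2}$ and $\int d^2x\,|u_iu_j|^{1/2}\le C(1+r_{ij})^{-3}$ to obtain
\begin{equation}
|Q_{ij}^\pm|\le C(\Theta r_{ij})^{-3},\qquad\sum_{j\ne i}|Q_{ij}^\pm|\le C(\Theta b)^{-3}.
\end{equation}
Choose $\Theta=C'/b$, with $C'$ so large that the last sum is at most $1/8$.
Then $Q^\pm\ge\frac14$ as matrices, and $I\ge\frac14(\psi,\cN\psi)$. Comparison with \eqref{eq:up} proves the lemma. $\square$

On-site rotations commute with $\cN$, so Lemma 1 gives $\cS\le-\frac\gamma2\cN$.
Since $\cA$ is anti-Hermitian and $\cN\ge1$ on traceless operators, $\hs{e^{t\bK}O}\le e^{-\gamma t/2}\hs{O}$ for such $O$.
With \eqref{eq:vec}, this is the second statement of Theorem 1.

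\section{Steady state}\label{app:ss}

Let $\rho$ be any steady state. Put $\psi=\sqrt\rho$, $\epsilon_l=\hs{n_l\psi}$ and $\epsilon^2=N^{-1}\sum_l\epsilon_l^2$.

\textbf{Lemma 2.} \textit{We have $\epsilon\le Cb^{-6}G_1/\Omega$, and for every operator $A$,}
\begin{equation}
|\aver{A}-\tau(A)|\le2\sum_l\epsilon_l\,\|n_lA\|.\label{eq:lip}
\end{equation}

\textit{Proof.}
Suppose $E_lB=0$. Then $(E_l\psi,BE_l\psi)=\tr[(E_l\psi)^2E_lB]=0$.
Splitting $\psi=E_l\psi+n_l\psi$ in $\aver{B}=(\psi,B\psi)$ gives
\begin{equation}
|\aver{B}|\le2\epsilon_l\|B\|.\label{eq:B}
\end{equation}
Applying this to each term of $A-\tau(A)=\sum_lE_1\cdots E_{l-1}n_lA$ proves \eqref{eq:lip}. This telescoping is familiar from quantum Lipschitz bounds \cite{depalma}.

Next write $\Gamma_{ij}=\sum_\lambda\ell_i^\lambda\ell_j^\lambda$ with real $\ell^\lambda$, so that the jump operators are $L_\lambda=\sum_i\ell_i^\lambda\sigma_i^-$.
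Let $\rho|m\rangle=\pi_m|m\rangle$ and $R_{mn}=\sum_\lambda|\langle m|L_\lambda|n\rangle|^2$.
The Hamiltonian drops out of the diagonal elements of the stationarity condition, which read $\sum_n(R_{mn}\pi_n-R_{nm}\pi_m)=0$.
In particular $R_{mn}\pi_n=0$ whenever $\pi_m=0$.
Multiply by $\ln\pi_m$, sum over the support of $\rho$, and use $\ln y\le2(\sqrt y-1)$:
\begin{equation}
0=\sum_{\pi_m,\pi_n>0}R_{mn}\pi_n\ln\frac{\pi_m}{\pi_n}\le2\sum_{mn}R_{mn}\big(\sqrt{\pi_m\pi_n}-\pi_n\big).
\end{equation}
It follows that
\begin{equation}
\sum_\lambda\hs{[L_\lambda,\psi]}^2=\sum_{mn}R_{mn}(\sqrt{\pi_m}-\sqrt{\pi_n})^2\le\sum_{mn}R_{mn}(\pi_m-\pi_n)=\sum_\lambda\aver{[L_\lambda,L_\lambda^\dagger]}.
\end{equation}
The right-hand side is $-\Gamma\sum_i\aver{\sigma_i^z}$, because only the $i=j$ commutators survive.
The left-hand side is $(\psi,\cE\psi)$, because $\cJ_\ell^x\psi$ and $\cJ_\ell^y\psi$ are anti-Hermitian and so have a real inner product.
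Lemma 1 then gives
\begin{equation}
\gamma N\epsilon^2\le\Gamma\sum_i|\aver{\sigma_i^z}|.\label{eq:ent}
\end{equation}

Finally, $\aver{\cL X_i}=0$ reads $\Omega\aver{\sigma_i^z}=\aver{\cK X_i}$.
The operator $\cK X_i$ is $-\frac\Gamma2X_i$ plus terms $\sigma_i^z\tilde\sigma_j^\pm$, $j\neq i$, with coefficients at most $C|G_{ij}|$.
It is annihilated by $E_i$ and has norm at most $CG_1$.
By \eqref{eq:B}, $|\aver{\sigma_i^z}|\le CG_1\epsilon_i/\Omega$.
Inserting this in \eqref{eq:ent} and using $\sum_i\epsilon_i\le N\epsilon$ gives $\epsilon\le C\Gamma G_1/(\gamma\Omega)$. $\square$

\section{Dynamics at strong drive}\label{app:dyn}

For an operator $O$ define $\delta_l=\|n_lO\|$, $\delta_{lm}=\|n_ln_mO\|$ and
\begin{equation}
\Delta(O)=\sum_l\delta_l+\sum_{l\ne m}\delta_{lm}.
\end{equation}
Call $\cM=\sum_{ij}\cM_{ij}$ \emph{admissible} if $\cM_{ij}$ commutes with $n_l$ for $l\ne i,j$ and $\|\cM_{ij}O\|\le C|G_{ij}|\,\|n_iO\|$.
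By \eqref{eq:L}, $\cK$ is admissible. So are its Fourier components under the Rabi rotation, $\cK_m$ with $|m|\le2$, which obey $[\cZ,\cK_m]=\ii m\cK_m$ and $\cK_0=\bK$.

For admissible $\cM$ we have $\|\cM O\|\le CG_1\sum_l\delta_l$.
Separating $l\in\{i,j\}$ from the other sites also gives $\sum_l\|n_l\cM O\|\le CG_1\Delta(O)$.
Hence, for admissible $\cM$ and $\cM'$,
\begin{equation}
\|\cM O\|\le CG_1\Delta(O),\qquad\|\cM'\cM O\|\le CG_1^2\Delta(O).\label{eq:adm}
\end{equation}

\textbf{Lemma 3.} \textit{Let $O_i(t)$ be $\tilde\sigma_i^+$ evolved with $\cL$ or with $\Omega\cZ+\bK$. For all $\Omega$, $i$ and $l$,}
\begin{equation}
\sum_{i}\|n_lO_i(t)\|\le e^{cG_1t},\qquad\Delta(O_i(t))\le e^{cG_1t}.
\end{equation}

\textit{Proof.}
Let $S=\{l\}$ or $\{l,m\}$, and $n_S=\prod_{k\in S}n_k$.
Remove from the generator all terms $\cM_{ij}$ with $i\in S$ or $j\in S$, keeping the drive.
What remains commutes with $n_S$.
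It is still a Lindblad generator, because a principal submatrix of $\Gamma_{ij}$ is positive semidefinite and rotation averaging preserves the Lindblad form.
Its evolution therefore contracts the operator norm.
Duhamel's formula for $n_SO(t)$, with the removed terms as a source, gives
\begin{align}
\delta_l(t)&\le\delta_l(0)+C\int_0^t\!ds\sum_j|G_{lj}|\,(\delta_l+\delta_j),\nonumber\\
\delta_{lm}(t)&\le\delta_{lm}(0)+C\int_0^t\!ds\Big[G_1\delta_{lm}+\sum_{j\ne l,m}\big(|G_{lj}|\delta_{jm}+|G_{mj}|\delta_{lj}\big)+|G_{lm}|(\delta_l+\delta_m)\Big].
\end{align}
Summing over sites and using Gr\"onwall's inequality with $\Delta(\tilde\sigma_i^+)=1$ proves the second bound.
The first line also implies $\|n_lO_i(t)\|\le(e^{t\mathsf M})_{li}$, where $\mathsf M_{lj}=C(G_1\delta_{l,j}+|G_{lj}|)$ and $\delta_{l,j}$ is the Kronecker symbol.
This matrix is non-negative with row sums at most $2CG_1$, which proves the first bound. $\square$

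\textit{Proof of Eq.~\eqref{eq:main}.}
Let $O_i(t)=e^{t\cL}\tilde\sigma_i^+$.
By the regression theorem $g(t)=\aver{A}$, with $A=N^{-1}\sum_{ij}D_{ij}O_i(t)\tilde\sigma_j^-$.
For any two operators, $\|n_l(OO')\|\le2(\|n_lO\|\|O'\|+\|O\|\|n_lO'\|)$.
Lemma 3 then gives $\|n_lA\|\le CN^{-1}D_1e^{cG_1t}$, and Lemma 2 gives
\begin{equation}
|g(t)-\tau(A)|\le C\,\epsilon\,D_1e^{cG_1t}\le CD_1b^{-6}\frac{G_1}{\Omega}e^{cG_1t}.\label{eq:step1}
\end{equation}

Now let $\bar O_i(t)=e^{t(\Omega\cZ+\bK)}\tilde\sigma_i^+$ and $\cF=\sum_{m\ne0}\cK_m/(\ii m)$.
The map $\cF$ is admissible and $[\cZ,\cF]=\cK-\bK$. Therefore
\begin{equation}
(\partial_t-\cL)\big(1-\cF/\Omega\big)\bar O_i=\Omega^{-1}\big(\cK\cF-\cF\bK\big)\bar O_i.
\end{equation}
Since $e^{t\cL}$ contracts the operator norm, Duhamel's formula, Eq.~\eqref{eq:adm} and Lemma 3 yield
\begin{equation}
\|O_i(t)-\bar O_i(t)\|\le C\frac{G_1}{\Omega}e^{cG_1t}.
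\end{equation}
Replacing $O_i$ by $\bar O_i$ in $\tau(A)$ thus costs no more than the right-hand side of \eqref{eq:step1}.

Since $\cZ$ and $\bK$ commute, $\bar O_i(t)=\frac12e^{t\bK}[Z_i+\ii(X_i\cos\Omega t-Y_i\sin\Omega t)]$.
The generator $\bK$ is invariant under global $\pi$ rotations about the three dressed axes, so correlations between different components vanish.
What remains is $\frac14C^Z+\frac14\cos(\Omega t)C^X$. $\square$

\section{Sum rules}\label{app:mom}

\subsection{Effect of the dissipation}

Each $(i,j)$ term of $\cA$ or $\cS$ is unchanged when multiplied by $n_i$ on either side.
In $\bK-\ii[H,\cdot\,]$ such a term has norm at most $C|\Gamma_{ij}|$. Hence
\begin{equation}
\big|(O',(\bK-\ii[H,\cdot\,])O)\big|\le C\Gamma_1\,(O',\cN O')^{1/2}(O,\cN O)^{1/2}.
\end{equation}
Likewise $[\cN,\cA_{ij}]=[n_j,\cA_{ij}]$ gives $|(O,[\cN,\cA]O)|\le CG_1(O,\cN O)$, and the same holds with $\ii[H,\cdot\,]$ in place of $\cA$.
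As $\cN\cS\le0$, the quantity $(O,\cN O)$ grows at most as $e^{cG_1t}$ under both $\bK^\dagger$ and $\ii[H,\cdot\,]$.
Duhamel's formula in \eqref{eq:vec} then proves \eqref{eq:drop}.
From \eqref{eq:G}, $\Gamma_1\le C\Gamma/b$ for the axial chain and $\Gamma_1\le C\Gamma\sqrt N/b$ in the plane.

At normal incidence $\cA=\ii[H,\cdot\,]$. For $P=Z$ we have $\cS O=-\frac\Gamma2O$, so
\begin{equation}
e^{t\bK}O=e^{-\Gamma t/2}O+\int_0^tds\,e^{-\Gamma s/2}e^{(t-s)\bK}\cA O.
\end{equation}
The same formula for $\bK^\dagger$ gives $\hs{e^{s\bK^\dagger}O-e^{-\Gamma s/2}O}\le s\hs{\cA O}$.
Using $(O,\cA O)=0$ and $\hs{\cA O}^2=M_2^Z$, we obtain \eqref{eq:central}.

\subsection{Second and fourth moments}

With $v_{ij}=U_{ij}/2$, the equations of motion under $H$ are
\begin{equation}
\dot X_i=\sum_jv_{ij}(Z_iY_j-2Y_iZ_j),\quad
\dot Y_i=\sum_jv_{ij}(2X_iZ_j-Z_iX_j),\quad
\dot Z_i=\sum_jv_{ij}(Y_iX_j-X_iY_j).
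\end{equation}
Therefore
\begin{equation}
\partial_t\sum_if_iZ_i=\sum_{i\ne j}v_{ij}(f_i-f_j)Y_iX_j,\qquad
\partial_t\sum_if_iX_i=\sum_{i\ne j}v_{ij}(f_i-2f_j)Z_iY_j.
\end{equation}
The moment $M_{2n}$ is $1/N$ times the sum of the squared moduli of the Pauli coefficients of the $n$th derivative, with $f_if_j^*\to D_{ij}$. This gives \eqref{eq:M2}.

For three distinct sites let $p_i=v_{ij}v_{il}$, $p_j=v_{ji}v_{jl}$ and $p_l=v_{li}v_{lj}$.
The second derivative of $\sum_if_iX_i$ has the following coefficients, where $\{i,j\}$ is an unordered pair:
\begin{align}
X_i:&\quad-\textstyle\sum_jv_{ij}^2(5f_i-4f_j),\nonumber\\
X_lY_iY_j:&\quad-2p_lf_l+(p_i-2p_j+2p_l)f_i+(p_j-2p_i+2p_l)f_j,\label{eq:coef}\\
X_lZ_iZ_j:&\quad-8p_lf_l+(2p_i-p_j+2p_l)f_i+(2p_j-p_i+2p_l)f_j.\nonumber
\end{align}
Define $m_n=N^{-1}\sum_{ij}v_{ij}^n$.
Define also $A=N^{-1}\sum p_l^2$ and $B=N^{-1}\sum p_ip_j$, summed over ordered triples of distinct sites. Note that $|B|\le A$.

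For $D_{ij}=\delta_{ij}$, the one-site terms contribute $25(A+m_4)+16m_4$ and the three-site terms $52A-8B$.
For $D_{ij}=1$, they contribute $A+m_4$ and $12A-10B$.
So for any geometry,
\begin{equation}
M_4^X\big|_{\rm loc}=77A-8B+41m_4,\qquad M_4^X\big|_{\rm far}=13A-10B+m_4,\label{eq:M4}
\end{equation}
with $M_2^X=5m_2$ and $M_2^X=m_2$ respectively.
On a Bravais lattice $A=m_2^2-m_4$, $m_4=\mu m_2^2$ and $A-B=\nu m_2^2$, which gives \eqref{eq:kappa}.
Random filling multiplies $A$ and $B$ by $\varphi^2$, and $m_2$ and $m_4$ by $\varphi$. This gives the dilution formula in the main text.

For the axial chain with $k_0a\le1$, $|U_{ij}|\le C\Gamma b^{-3}|i-j|^{-2}$.
By dominated convergence, the limits $N\to\infty$ and $k_0a\to0$ of the rescaled moments therefore commute.
The bound $M_2^Z\le C\Gamma^2b^{-4}$ follows from \eqref{eq:G} and $1-{\rm Re}\,D_{ij}\le2(k_0r_{ij})^2$.

\subsection{Lattice sums}

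For the $1/r^3$ chain, in units of the nearest-neighbor coupling, $m_2=2\zeta(6)$ and $m_4=2\zeta(12)$, so $\mu=0.4832$.
Also $B=2\sum_{j\ge1}c_j/j^6$, with $c_j=\sum_{l\ne0,j}|l|^{-3}|l-j|^{-3}$.
The first values are $c_1=2(10-\pi^2)=0.2608$, $c_2=1.079$, $c_3=0.284$ and $c_4=0.107$, and $c_j\le m_2$ bounds the rest.
Thus $B=0.556$ and $\nu=0.382$.

For the square lattice with perpendicular dipoles, $m_2=4\zeta(3)\beta_D(3)=4.659$ and $m_4=4\zeta(6)\beta_D(6)=4.064$, where $\beta_D$ is the Dirichlet beta function. So $\mu=0.1872$.
All terms of $\nu$ are non-negative. Keeping only nearest-neighbor bonds $0j$ and the six sites $l$ adjacent to each gives
\begin{equation}
\nu\,m_2^2\ge2\big[2(7/8)^2+4(1-2^{-3/2})^2\big]>6.40,
\end{equation}
and hence $\nu>0.294$.
For the nearest-neighbor hypercubic lattice, $B=0$ and $\mu=1/z$. These values give Table~\ref{tab}.

We add a remark that is not used elsewhere and is only an interpretation.
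At large $z$ a spin is expected to move in a self-consistent Gaussian field \cite{spindmft}.
Keeping only non-crossing contractions of that field gives $C^X$ the memory kernel $5m_2\,C^X(t)C^Z(t)$.
Then $M_4^X=(25+35)m_2^2$ and $\kappa=12/5$, instead of $77/25$.
This happens to be close to the exact chain value $2.34$, which may explain why the solver of \cite{sc} agreed so well with diagonalization in one dimension.

\section{Planar arrays}\label{app:planar}

Here the lattice is fixed, $U=V$, and implied constants may depend on the lattice and on $D_1$.

\textit{Second moment.}
By \eqref{eq:G},
\begin{equation}
V_{ij}^2=\frac{9\Gamma^2\alpha^2}{32\,(k_0r_{ij})^2}\,\big(1+\cos2k_0r_{ij}\big)+O(r_{ij}^{-3}).
\end{equation}
The oscillating term contributes $o(\ln N)$ to the sum over $j$.
To see this, cut the lattice into boxes of $m\times m$ cells.
In a box at a distance much larger than $m^2$, the amplitude is asymptotically constant and the phase is asymptotically linear, with wavevector $2k_0\hat{\mathbf r}$.
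The box average of this plane wave tends to zero as $m\to\infty$, except in the finitely many directions where $2k_0\hat{\mathbf r}$ is a reciprocal lattice vector.
Integrating over directions, and letting first $N$ and then $m$ tend to infinity, proves the claim.

The smooth term gives
\begin{equation}
\sum_jV_{ij}^2=\big(1+o(1)\big)\frac{9\pi\overline{\alpha^2}\,\Gamma^2}{32\,k_0^2A_c}\ln N
\end{equation}
for all sites at least $L/\ln L$ cells from the boundary.
The remaining $o(N)$ sites have sums of order at most $\ln N$.
The off-diagonal elements of $D$ contribute $O(1)$ to \eqref{eq:M2}, so $M_2^X=5m_2+O(1)$.
This proves \eqref{eq:log}, and also shows that $A=(1+o(1))m_2^2$.

\textit{Fourth moment.}
Consider a cross term in the square of a three-site coefficient in \eqref{eq:coef}.
It is bounded by a constant times $|D_{xy}|(p_i^2+p_j^2+p_l^2)$, where $x\neq y$ belong to the triple.
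Each $p^2$ contains a squared bond to the third site, and its other factor is bounded.
These terms therefore sum to $O(\ln N)$ per atom, as do the cross terms of the one-site coefficients.
Equation~\eqref{eq:M4} and $|B|\le A$ now give
\begin{equation}
M_4^X=77A-8B+O(\ln N)\le\big(\tfrac{17}{5}+o(1)\big)(M_2^X)^2.
\end{equation}

\textit{Weight of the broad part.}
We expand \eqref{eq:vec} to third order in $t$.
Since $e^{t\bK}$ is a contraction, the remainder is at most $\frac{t^4}{24}\hs{\bK^{\dagger2}O}\hs{\bK^2O}$.
We have $\hs{\cA O}^2=M_2^X$ and $\hs{\cA^2O}^2=M_4^X$, and odd powers of $\cA$ have zero expectation in $O$.
On operators with $\cN\le3$, the map $\cS$ has norm at most $C\Gamma$, which is negligible against $\sqrt{M_2^X}$. Hence for each $s\ge0$,
\begin{equation}
\limsup_{N\to\infty}\Big|C^X\Big(s/\sqrt{M_2^X}\Big)-1+\frac{s^2}{2}\Big|\le\frac{17}{5}\,\frac{s^4}{24}.\label{eq:char}
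\end{equation}

By \eqref{eq:vec}, $C^X$ extended through $C^X(-t)=C^X(t)^*$ is positive definite. It is the characteristic function of the normalized sideband.
Equation~\eqref{eq:char} makes the rescaled sidebands a tight family.
By Fatou's lemma, every limit point has second moment $1$ and fourth moment at most $17/5$.
The Paley--Zygmund inequality then gives it weight at least $\frac5{17}(1-y)^2$ on $\omega^2>y$.
This set is open, so the same bound holds for the lower limit of the finite-$N$ weights. This completes the proof of Theorem 2. $\square$

\begin{thebibliography}{99}
\bibitem{lehmberg} R. H. Lehmberg, Phys. Rev. A \textbf{2}, 883 (1970).
\bibitem{asenjo} A. Asenjo-Garcia, M. Moreno-Cardoner, A. Albrecht, H. J. Kimble, and D. E. Chang, Phys. Rev. X \textbf{7}, 031024 (2017).
\bibitem{rui} J. Rui \textit{et al.}, Nature \textbf{583}, 369 (2020).
\bibitem{mollow} B. R. Mollow, Phys. Rev. \textbf{188}, 1969 (1969).
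\bibitem{ott} J. R. Ott, M. Wubs, P. Lodahl, N. A. Mortensen, and R. Kaiser, Phys. Rev. A \textbf{87}, 061801(R) (2013).
\bibitem{jones} R. Jones, R. Saint, and B. Olmos, arXiv:1603.01064.
\bibitem{bardetski} P. Bardetski and M. A. Macovei, arXiv:2403.15193.
\bibitem{lucas} S. Lucas, D. Wilkowski, C. Miniatura, and S. E. Skipetrov, arXiv:2609.00138.
\bibitem{sc} O. Scarlatella and N. R. Cooper, \textit{Fate of the Mollow triplet in strongly-coupled atomic arrays}, arXiv:2403.03679.
\bibitem{shi} J. Shi, N. Leppenen, R. Tessler, and A. N. Poddubny, arXiv:2509.09993.
\bibitem{coherence} \textit{Collective dissipation-coherence bound in strongly driven open quantum systems}, arXiv:2612.15034.
\bibitem{burgarth} D. Burgarth, P. Facchi, G. Gramegna, and K. Yuasa, arXiv:2603.26606.
\bibitem{hormander} L. H\"ormander, Acta Math. \textbf{119}, 147 (1967).
\bibitem{barthel} Y. Zhang and T. Barthel, arXiv:2504.02256.
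\bibitem{holley} R. Holley, Commun. Math. Phys. \textbf{23}, 87 (1971).
\bibitem{benatti} F. Benatti and H. Narnhofer, Lett. Math. Phys. \textbf{15}, 325 (1988).
\bibitem{lr} E. H. Lieb and D. W. Robinson, Commun. Math. Phys. \textbf{28}, 251 (1972); D. Poulin, Phys. Rev. Lett. \textbf{104}, 190401 (2010).
\bibitem{redfield} A. G. Redfield, Phys. Rev. \textbf{98}, 1787 (1955).
\bibitem{ehret} T. Ehret, V. Shatokhin, and A. Buchleitner, arXiv:2510.19362.
\bibitem{vanvleck} J. H. Van Vleck, Phys. Rev. \textbf{74}, 1168 (1948).
\bibitem{kittel} C. Kittel and E. Abrahams, Phys. Rev. \textbf{90}, 238 (1953).
\bibitem{depalma} G. De Palma, M. Marvian, D. Trevisan, and S. Lloyd, IEEE Trans. Inf. Theory \textbf{67}, 6627 (2021).
\bibitem{spindmft} T. Gr\"a{\ss}er, P. Bleicker, D.-B. Hering, M. Yarmohammadi, and G. S. Uhrig, arXiv:2107.07821.
\end{thebibliography}

\end{document}
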